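\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Minimal dilatations in the hyperelliptic handlebody groups]{A lower bound for the minimal pseudo-Anosov dilatations in the hyperelliptic handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Kin showed that the minimal entropy of pseudo-Anosov elements in the hyperelliptic handlebody group of genus $g$ is comparable to $1/g$. We prove that it is at least $(\log 5)/(g+1)$ for all large $g$. By a theorem of Tsang and Zeng, the minimal entropy in the whole hyperelliptic mapping class group is asymptotic to $\log(2+\sqrt3)/g$. Thus the requirement to extend over the handlebody raises the leading constant. The proof uses a periodic sequence of disk systems, which we construct for every pseudo-Anosov element of the Hilden group.
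\end{abstract}
\maketitle

\section{Introduction}

Let $\varSigma_g$ be the boundary of a handlebody $\mathbb H_g$ of genus $g\ge2$, and fix a hyperelliptic involution of $\mathbb H_g$. The mapping classes of $\varSigma_g$ commuting with it form the \emph{hyperelliptic mapping class group} $\mathcal H(\varSigma_g)$. Those among them which extend over $\mathbb H_g$ form the \emph{hyperelliptic handlebody group} $\mathcal H(\mathbb H_g)$. For a group $G$ of mapping classes, $\delta(G)$ denotes the least dilatation $\lambda(\phi)$ of a pseudo-Anosov element $\phi\in G$.

Penner \cite{Penner} proved that $\log\delta(\mathrm{Mod}(\varSigma_g))$ is comparable to $1/g$. The same was proved for $\mathcal H(\varSigma_g)$ by Hironaka--Kin \cite{HironakaKin} and for $\mathcal H(\mathbb H_g)$ by Hirose--Kin \cite[Theorems 1.2, 1.4]{HiroseKin}, who obtained
\begin{equation}\label{eq_upper}
\limsup_{g\to\infty} g\log\delta(\mathcal H(\mathbb H_g))\le 2\log\kappa\approx2.1226,
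\qquad \kappa=\tfrac{1+\sqrt5+\sqrt{2+2\sqrt5}}{2}.
\end{equation}
Their lower bound is Penner's. Tsang--Zeng \cite[Corollary 1.4]{TZ} later showed that
\begin{equation}\label{eq_TZ}
\lim_{g\to\infty} g\log\delta(\mathcal H(\varSigma_g))=\log(2+\sqrt3)\approx1.3170.
\end{equation}
To our knowledge, the best lower bound for $\mathcal H(\mathbb H_g)$ so far is the one inherited from \eqref{eq_TZ}. It makes no use of the handlebody. Our main result improves it.

\begin{thm}\label{thm_main}
For all sufficiently large $g$ we have $\delta(\mathcal H(\mathbb H_g))^{g+1}\ge5$. In particular,
$$\liminf_{g\to\infty} g\log\delta(\mathcal H(\mathbb H_g))\ge\log5\approx1.6094.$$
\end{thm}

Together with \eqref{eq_TZ}, this shows that the two groups have different asymptotics.

\begin{cor}
We have
$\displaystyle\liminf_{g\to\infty}\frac{\log\delta(\mathcal H(\mathbb H_g))}{\log\delta(\mathcal H(\varSigma_g))}\ge\frac{\log5}{\log(2+\sqrt3)}>1.22$.
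\end{cor}

We do not close the remaining gap between $\log 5$ and $2\log\kappa$; see Question~\ref{ques_limit}.

Let $SH_{2n}$ be the Hilden group on the sphere with $2n$ punctures (Section~\ref{sub_meridian}). By \cite[Lemma 2.12]{HiroseKin}, $\delta(\mathcal H(\mathbb H_g))=\delta(SH_{2g+2})$ for $g\ge 2$. Hence Theorem~\ref{thm_main} is a consequence of the following.

\begin{prop}\label{prop_main}
There is $n_0$ such that $\lambda(\phi)^n\ge5$ for every $n\ge n_0$ and every pseudo-Anosov element $\phi\in SH_{2n}$.
\end{prop}

The same bound holds for the Goeritz groups of $n$-bridge decompositions studied in \cite{HIKK}, since they are subgroups of $SH_{2n}$.

Here is an outline of the proof. We find a system of disks in the complement of the trivial tangle which is carried to its image under $\phi$ by surgeries along an invariant lamination. Each surgery cuts one curve into two of no greater total length. If $\lambda(\phi)^n<5$, there is room for very few surgeries. We show that the shortest curve surrounds a single arc of the tangle, and that it is cut exactly twice before an iterate of $\phi$ returns that arc to itself. These two cuts determine a set $J$ of other arcs, which we picture as passing through the given one. This set is a mod $2$ invariant which $\phi$ shares with $\phi^{-1}$. For one of the two maps, some arc of $J$ lies at most half-way along the orbit of the given arc, and this forces too much growth.

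Several ingredients come from earlier work. Surgery of meridians along an invariant lamination goes back to Casson--Long \cite{CL}, and the contraction of disk and sphere complexes by surgery to McCullough \cite{McCullough} and Hatcher \cite{Hatcher}. Oertel \cite{Oertel} attached growth rates to handlebody automorphisms by means of disk systems. Carvalho \cite{Carvalho} bounded such a rate by the boundary dilatation under a tightness hypothesis. Our periodic sequences are analogous to Agol's for train tracks \cite{Agol}, although they are not canonical. Hillen \cite{Hillen} bounds stretch factors of free group automorphisms by a related count of folds. The inequalities in Lemma~\ref{lem_large} are modelled on Thurston's algorithm for core entropy \cite{Gao}. Our proof does not use \cite{TZ}, and it needs no computer.

Section~\ref{sec_prelim} introduces the periodic sequences and the mod $2$ invariant. Section~\ref{sec_proof} contains the proof of Proposition~\ref{prop_main}. The existence of the periodic sequences is established in Appendix~\ref{sec_app}.

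\section{Preliminaries}\label{sec_prelim}

\subsection{Hilden groups and meridians}\label{sub_meridian}
Let $\mathbf A\subset D^3$ be a trivial tangle with $n\ge3$ arcs. The arcs are called \emph{wickets}, and $W$ denotes the set of wickets. Put $V=D^3\setminus\mathbf A$ and $S=\partial D^3\setminus\partial\mathbf A$. The \emph{Hilden group} $SH_{2n}$ \cite{Hilden} consists of the mapping classes of $S$ which extend to orientation preserving homeomorphisms of $(D^3,\mathbf A)$. It acts on $W$.

A \emph{meridian} is the isotopy class of an essential simple closed curve on $S$ which is null-homotopic in $V$. By Dehn's lemma it bounds a disk in $V$, so it divides $W$ into two non-empty parts. The \emph{size} $|c|$ of a meridian $c$ is the number of wickets in the smaller part. When $|c|<n/2$ we call that part the \emph{inside} $[c]$. A meridian with $[c]=\{i\}$ is a \emph{wicket curve} of $i$. A \emph{disk system} is a set of pairwise disjoint meridians. In a disk system, distinct curves give distinct partitions of $W$, and any two insides are nested or disjoint.

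\subsection{Splitting sequences}
Fix a pseudo-Anosov element $\phi\in SH_{2n}$ with dilatation $\lambda$. Let $\mu^+$ and $\mu^-$ be its invariant measured laminations. Write $h(c)$ and $v(c)$ for the intersection numbers of a curve $c$ with $\mu^+$ and $\mu^-$, where the signs are chosen so that
$$h(\phi c)=\lambda^{-1}h(c),\qquad v(\phi c)=\lambda v(c).$$
The curves $\phi^jc$ $(j\in\mathbb Z)$ are pairwise distinct. We call them the \emph{translates} of $c$.

Let $\sigma$ be a disk system and $c\in\sigma$. Suppose that $\sigma\cup\{c',c''\}$ is a disk system, that $c,c',c''$ bound a pair of pants, and that
\begin{equation}\label{eq_split}
h(c)\ge h(c')+h(c'').
\end{equation}
Then the passage from $\sigma$ to $(\sigma\setminus\{c\})\cup\{c',c''\}$ is a \emph{splitting} of $c$, with \emph{children} $c'$ and $c''$. A child may belong to $\sigma$ already. Each of $|c|,|c'|,|c''|$ is at most the sum of the other two.

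Along a sequence of splittings we define the \emph{descendants} of a curve by replacing each curve by its children when it splits. They are counted with multiplicity, and a curve which has not split is its own descendant. We have the following \emph{parity rule}: two wickets are separated by $c$ if and only if they are separated by an odd number of its descendants.

\begin{prop}\label{prop_periodic}
There are a non-empty disk system $\sigma$ and a finite sequence of splittings from $\sigma$ to $\phi\sigma$ with the following property. If $M(c,c')$ is the multiplicity of $\phi c'$ among the descendants of $c$, for $c,c'\in\sigma$, then the matrix $M$ is irreducible.
\end{prop}

The proof is in Appendix~\ref{sec_app}. We let these splittings occur at distinct times in $(0,1)$, and extend the sequence by $\phi$. This gives disk systems $\sigma_t$ $(t\in\mathbb R)$, right-continuous in $t$, with
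$$\sigma_{t+1}=\phi\sigma_t.$$
The curves of $\sigma_t$ are said to be \emph{alive} at time $t$. We write $t^-$ for a time just before $t$. Every curve splits eventually, because no curve is periodic under $\phi$.

\subsection{Distances between wickets}

\begin{lem}\label{lem_dist}
There are $0<\theta\le\lambda$ and positive weights on the curves of each $\sigma_t$ with the following property. Let $\dist_t(i,j)$ be the total weight of the curves of $\sigma_t$ separating the wickets $i$ and $j$. Then $\dist_t(i,j)$ is non-decreasing in $t$, and $\dist_{t+1}(\phi i,\phi j)=\theta\,\dist_t(i,j)$.
\end{lem}

\begin{proof}
Give the curves of $\sigma$ the weights of a positive left Perron--Frobenius eigenvector of $M$, with eigenvalue $\theta$. By \eqref{eq_split} the positive vector $h|_\sigma$ satisfies $Mh\le\lambda h$, so $\theta\le\lambda$. When a curve splits, add its weight to that of each child, a new curve starting from weight zero. By the parity rule no distance decreases. After one period, $\phi c$ has $\theta$ times the initial weight of $c$, so the weights extend to all times.
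\end{proof}

\subsection{A mod $2$ invariant}\label{sub_inv}
Fix a wicket $i$. A wicket curve $c$ of $i$ surrounds an arc $\gamma_c\subset S$ which joins the endpoints of $i$. For two wicket curves $c,c'$ of $i$, the mod $2$ cycle $\gamma_c+\gamma_{c'}$ divides the other punctures into two parts, one of which may be empty. Two punctures lie in the same part when a path between them crosses the cycle an even number of times.

The cycle $\gamma_c\cup i$ bounds a mod $2$ chain in the ball cut off by a disk bounded by $c$, and similarly for $c'$. So $\gamma_c+\gamma_{c'}$ bounds a chain in $D^3$ which misses the other wickets. Therefore both endpoints of any other wicket lie in the same part. We obtain a partition $P(c,c')$ of $W\setminus\{i\}$. Regarded as mod $2$ functions modulo constants, these partitions satisfy $P(c,c')+P(c',c'')=P(c,c'')$.

\begin{lem}\label{lem_inv}
Let $W_1$ be the $\phi$-orbit of $i$, and let $m=\#W_1$. The restriction of $P(\phi^{-m}c,c)$ to $W_1\setminus\{i\}$ does not depend on the wicket curve $c$ of $i$. It does not change if $\phi$ is replaced by $\phi^{-1}$.
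\end{lem}

\begin{proof}
We have $P(\phi^{-m}c,c)+P(\phi^{-m}c',c')=P(c,c')+P(\phi^{-m}c,\phi^{-m}c')$. The right side vanishes on $W_1\setminus\{i\}$, as $\phi^m$ fixes each element of $W_1$. For the second claim take $c'=\phi^mc$.
\end{proof}

\section{Proof of Proposition~\ref{prop_main}}\label{sec_proof}

Throughout this section we assume that $\lambda^n<5$, and we derive a contradiction for large $n$. For $c\in\sigma_t$ define the \emph{normalized length}
$$\eta_t(c)=\lambda^th(c)/h_0,$$
where the constant $h_0$ is chosen so that the least normalized length, over all $t$ and all $c\in\sigma_t$, is $1$. This minimum exists because $\eta_{t+1}(\phi c)=\eta_t(c)$. Let $\xi_k$ be the least normalized length of a curve of size at least $k$, or $\infty$ if there is no such curve. By \eqref{eq_split},
\begin{equation}\label{eq_basic}
\lambda^{t'-t}\eta_t(c)\ge\sum\eta_{t'}(c'),
\end{equation}
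where the sum is over the descendants $c'$ of $c$ at time $t'\ge t$. If $c\in\sigma_t$ next splits at time $t+\tau$, we call $L=\lambda^\tau$ the \emph{life factor} of $c$ at time $t$. Thus $L\eta_t(c)$ is at least the sum of the normalized lengths of the children at time $t+\tau$.

\subsection{Short curves}

\begin{lem}\label{lem_life}
Let $c$ have life factor $L$ at some time.
\begin{enumerate}
\item $L^{|c|}<5$.
\item If $|c|=k\ge2$, and a curve of size $k+1<n/2$ has life factor $L'$ at some time, then $L^kL'<5$.
\item If $[c]$ contains wickets $i$ and $\phi^ri$ with $r\ge1$, then $L\le\lambda^r$. In particular, suppose that two distinct wicket curves of wickets in $[c]$ are translates of each other. Then at any time when both are alive, their normalized lengths differ by a factor of at least $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=\lambda^\tau$. The number of translates of $c$ in $\sigma_t$, averaged over $t\in[0,1]$, is the total time for which $c$ is alive. This is at least $\tau$. Curves of equal size in one disk system have disjoint insides, and there is at most one curve of size $n/2$. Hence $|c|\tau\le n$, which gives (1).

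An inside of size $k+1$ contains at most one inside of size $k$. So a disk system with $p$ curves of size $k$ and $q$ curves of size $k+1$ has $kp+q\le n$. Averaging gives (2).

In (3), the insides of $c$ and $\phi^rc$ meet, so these curves are never alive together. Thus $\tau\le r$.
\end{proof}

A curve of size at least $2k$ has a child of size at least $k$. Therefore $\xi_{2k}\ge5^{-1/(2k)}(1+\xi_k)$, and induction gives $\xi_{2^j}\ge(j+1)/5$. We choose $n_0\ge100$ so large that, for $n\ge n_0$, every curve of size at least $n/3$ has normalized length greater than $10$. From now on $n\ge n_0$.

All curves whose insides we use below have normalized length at most $10$, so their sizes are less than $n/3$. When three such curves bound a pair of pants, one of the three insides is the disjoint union of the other two. By the parity rule, the inside of such a curve is the symmetric difference of the insides of its descendants.

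\begin{lem}\label{lem_wicket}
\ \begin{enumerate}
\item Let $c\in\sigma_t$ and $c'\in\sigma_{t'}$ be wicket curves of the same wicket, with $t<t'$. Then $c'$ is a descendant of $c$. If $c'\ne c$, then $c$ has at least two further descendants at time $t'$, and $h(c)/h(c')\ge1+2/\eta_{t'}(c')$.
\item Suppose that two wicket curves are not translates of each other, and have normalized lengths $p$ and $q$ at some times. Then $(1+2/p)(1+2/q)<5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the complementary component of the disk system which contains the endpoints of the wicket. If a splitting adds a curve to its boundary, then that curve is a child of a curve which was on its boundary before. So all boundary curves at time $t'$ descend from boundary curves at time $t$. This gives the first claim. If $c'\neq c$, there are further descendants. Their partitions sum to zero mod $2$, so there are at least two. Now use \eqref{eq_basic}.

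(2) Call the curves $c,c'$ and the times $t,t'$. If their wickets lie in different orbits, of cardinalities $m$ and $m'$, apply (1) to $\phi^{-m}c,c$ and to $\phi^{-m'}c',c'$. This gives $\lambda^{m+m'}\ge(1+2/p)(1+2/q)$. If they lie in one orbit of cardinality $m$, translate $c'$ so that it surrounds the same wicket as $c$ and $t-m<t'\le t$. Then $t'\ne t$. Apply (1) to $\phi^{-m}c,c'$ and to $c',c$, and obtain the same bound for $\lambda^m$.
\end{proof}

\begin{lem}\label{lem_xi}
We have $\xi_2>1.408$, $\xi_4>1.61$ and $\xi_6>2.15$.
\end{lem}

\begin{proof}
Suppose that $\xi=\xi_2\le1.408$, so that $(1+1/\xi)^3>5$. Let $X$ attain $\xi$, with life factor $L$ and children $Y,Z$, where $|Y|\le|Z|$. Let $p,q$ be the normalized lengths of $Y,Z$ when $X$ splits. Then $L\xi\ge p+q$.

If $|X|\ge3$, then $|Z|\ge2$ and $L\ge1+1/\xi$, contrary to Lemma~\ref{lem_life}(1). So $|X|=2$ and $L<\sqrt5$. There are three possibilities for $(|Y|,|Z|)$.

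\emph{The sizes are $(1,1)$.} If $Y,Z$ are translates, then $p+q\ge1+L$ by Lemma~\ref{lem_life}(3). Otherwise, Lemma~\ref{lem_wicket}(2) and the convexity of $\log(1+2/p)$ give $p+q>4/(\sqrt5-1)=1+\sqrt5$. In both cases $\xi>1+1/\sqrt5>1.44$, a contradiction.

\emph{The sizes are $(1,3)$.} Here $q\ge\xi$ and $L\ge(1+q)/\xi$. Since $Z$ has a child of size at least $2$, its life factor is $L'\ge(1+\xi)/q$. The function $(1+q)^2/q$ increases for $q\ge1$, so
$$L^2L'\ge\frac{(1+q)^2(1+\xi)}{q\xi^2}\ge(1+1/\xi)^3>5.$$
This contradicts Lemma~\ref{lem_life}(2).

\emph{The sizes are $(k,k+2)$ with $k\ge2$.} Now $L\xi\ge\xi+\xi_4$, so $L\ge2$ and $\xi_4<1.24\,\xi$. By Lemma~\ref{lem_life}(2), every curve of size $3$ has life factor less than $5/4$, and hence normalized length at least $\frac45(1+\xi)$. A curve attaining $\xi_4$ has life factor less than $5^{1/4}<3/2$. Either it has a child of size at least $4$, or both children have size at least $2$, or their sizes are $(1,3)$. Thus
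$$\xi_4\ge\tfrac23\min\{1+\xi_4,\ 2\xi,\ 1+\tfrac45(1+\xi)\}.$$
As $\xi\le 1.408$, each alternative gives $\xi_4>1.24\,\xi$, a contradiction.

We have proved $\xi_2>1.408$. For $k\ge3$, a look at the children gives
$$\xi_k\ge5^{-1/k}\min\{1+\xi_{k-1},2\xi_2\}.$$
Starting from $\xi_3\ge\xi_2$, we get $\xi_4>1.61$, $\xi_5>1.89$ and $\xi_6>2.15$.
\end{proof}

\subsection{The shortest curve}
By Lemma~\ref{lem_xi}, the least normalized length is attained by a wicket curve $c$. Shift the time so that $c\in\sigma_0$ and $\eta_0(c)=1$. By Lemma~\ref{lem_wicket}(2),
\begin{equation}\label{eq_three}
\text{a wicket curve which is not a translate of $c$ has normalized length}>3.
\end{equation}
Let $W_1$ be the orbit of the wicket of $c$, and let $m=\#W_1$. Identify $W_1$ with $\mathbb Z/m$ so that $[c]=\{0\}$ and $\phi$ acts by adding $1$. Put $c_-=\phi^{-m}c\in\sigma_{-m}$. The descendants of $c_-$ at time $0$ consist of $c$ and a further multiset $\mathcal R$, and
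\begin{equation}\label{eq_cost}
5>\lambda^m\ge1+\sum_{X\in\mathcal R}\eta_0(X).
\end{equation}
By Lemma~\ref{lem_wicket}(1), $\mathcal R$ has two or three elements. Hence $\lambda^m\ge3$ and $m>0.68n$. The insides of the elements of $\mathcal R$ have empty symmetric difference.

\begin{lem}\label{lem_two}
The multiset $\mathcal R$ has exactly two elements.
\end{lem}

\begin{proof}
Otherwise $\mathcal R=\{Y,Z,E\}$ with $[E]=[Y]\sqcup[Z]$ and $|Y|\le|Z|$. These curves bound a pair of pants $P$. We show that $T=\eta_0(Y)+\eta_0(Z)+\eta_0(E)\ge4$, contrary to \eqref{eq_cost}.

If $|E|\ge4$, then $T\ge1+\xi_2+\xi_4>4$. So let $|E|\le3$. Then $Y$ is a wicket curve. Let $L$ be the life factor of $E$ at time $0$, and consider the first of the three curves to split after time $0$.

If the pair of pants of this splitting lies on the side of $P$, it equals $P$. Then one of the three lengths is at least the sum of the other two, and $T\ge4$. Otherwise, either $|Z|=2$ and $Z$ splits into two wicket curves, or $E$ splits into curves of sizes $k$ and $k+|E|$ for some $k\ge1$.

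\emph{Suppose that $|E|=2$.} Then $\eta_0(E)\ge(1+\xi_2)/L$. By \eqref{eq_three} we may assume that $Y$ and $Z$ are translates of $c$. Lemma~\ref{lem_life}(3) now gives
$$T\ge1+L+(1+\xi_2)/L\ge1+2\sqrt{1+\xi_2}>4.$$

\emph{Suppose that $|E|=3$ and $Z$ splits first}, at time $t$. Then $\lambda^t\le L<1.71$. At time $t$ there are three wicket curves inside $E$, namely $Y$ and the children of $Z$. If all are translates of $c$, their normalized lengths sum to at least $1+L+L^2\ge3L$, by Lemma~\ref{lem_life}(3). If not, the sum is at least $5$, by \eqref{eq_three}. So $\eta_0(Y)+\eta_0(Z)\ge\min\{3,5/1.71\}$, and adding $\eta_0(E)\ge\xi_2$ gives $T>4$.

\emph{Suppose that $|E|=3$ and $E$ splits first.} If $k\ge2$, then $\eta_0(E)\ge2\xi_2/1.71>1.6$. If $k=1$, let $L'$ be the life factor of the child of size $4$. From $L^3L'<5$ and $L'^4<5$ we get $LL'<\sqrt5$. Thus
$$\eta_0(E)\ge\frac1L+\frac{1+\xi_2}{LL'}>\frac1{1.71}+\frac{2.408}{\sqrt5}>1.6.$$
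In both cases $T>1+\xi_2+1.6>4$.
\end{proof}

The two elements of $\mathcal R$ have the same inside, so they are the same curve $d$. Put $\epsilon=\eta_0(d)$. Then
\begin{equation}\label{eq_eps}
\lambda^m\ge1+2\epsilon,\qquad 1\le\epsilon<2.
\end{equation}
The two children in a splitting are distinct. So $c_-$ splits into $d$ and a curve $e$, and later $e$ splits into $d$ and $c$. The second splitting occurs at time $0$, since $c$ cannot be alive earlier. Hence both $d$ and $e$ are alive at time $0^-$. Their insides are $J$ and $J\cup\{0\}$, in some order, for a non-empty set $J\subset W\setminus\{0\}$.

Let $Q$ be the region between $d$ and $e$. It is an annulus with two punctures, the endpoints of the wicket $0$. By Lemma~\ref{lem_wicket}(1), no wicket curve of $0$ is alive at time $0^-$. So $Q$ is a complementary component of $\sigma_{0^-}$. In particular,
\begin{equation}\label{eq_star}
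\text{if $X$ is alive at time $0^-$ and $0\in[X]$, then $J\subset[X]$.}
\end{equation}

\begin{lem}\label{lem_orbit}
If the inside of a curve is not contained in $W_1$, then its normalized length is always greater than $\epsilon$. In particular, $J\subset W_1$.
\end{lem}

\begin{proof}
Suppose that the least normalized length $\zeta$ of such a curve is at most $\epsilon$. At most $n-m$ translates of a minimizing curve are alive at once, so its life factor is at most $\lambda^{n-m}$. One of its children also has a wicket of $W\setminus W_1$ in its inside. So $\lambda^{n-m}\zeta\ge\zeta+1$, and $\lambda^n\ge(1+2\zeta)(1+1/\zeta)\ge6$, a contradiction.
\end{proof}

We regard $J$ as a subset of $\{1,\dots,m-1\}$, and put $a=\min J$.

\begin{lem}\label{lem_dual}
After replacing $\phi$ by $\phi^{-1}$ if necessary, we have $\max J\le m-a$.
\end{lem}

\begin{proof}
We first show that $J$ is one of the two parts of $P(c_-,c)$. Realize the curves and $\mu^+$ by geodesics. Since $h(e)\ge h(d)+h(c)$, every arc of $\mu^+$ in the pair of pants bounded by $c,d,e$ has an endpoint on $e$. So $\mu^+\cap Q$ contains the following two families:
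\begin{itemize}
\item arcs of total mass $h(d)$, parallel to an arc $\alpha$ which joins $d$ to $e$ and misses $c$;
\item arcs of total mass $h(c)/2$, which join $e$ to itself and separate the two punctures.
\end{itemize}
The curve $c_-$ lies in $Q$, and the arcs of the second family cross it at least twice. The arc $\alpha$ must cross $\gamma_{c_-}$, because $c$ is the only wicket curve in $Q\setminus\alpha$. If the number of crossings is even, the arcs of the first family cross $c_-$ at least four times. Then $h(c_-)\ge4h(d)+h(c)$, that is, $\lambda^m\ge1+4\epsilon\ge5$. So the number is odd, which proves the claim.

Everything proved so far applies to $\phi^{-1}$ as well. It leads to the same orbit $W_1$, since $m>n/2$. By translating, we may use the same wicket $0$. We obtain a set of wickets $J'$, which by Lemma~\ref{lem_inv} is $J$ or its complement in $W_1\setminus\{0\}$. As $\#J+\#J'<2n/3<m-1$, we have $J'=J$. The wicket labelled $j$ for $\phi$ is labelled $m-j$ for $\phi^{-1}$. Hence $\min J+\max J\le m$ for one of the two maps.
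\end{proof}

From now on $J\subset[a,m-a]$, and so $a\le m/2$.

\subsection{The position of $J$}
The next three lemmas exclude every such set $J$. Applying $\phi^a$ to \eqref{eq_star}, we see that
\begin{equation}\label{eq_stara}
\text{if $X$ is alive at time $a^-$ and $a\in[X]$, then $a+J\subset[X]$.}
\end{equation}

\begin{lem}\label{lem_small}
We have $a>m/4$.
\end{lem}

\begin{proof}
Suppose that $a\le m/4$, so that $\lambda^a<3/2$. Among the curves of $\sigma_0$ whose insides contain $a$, let $X$ have the least normalized length $\beta$. Then $\beta\le\epsilon<2$.

Some descendant of $X$ at time $a^-$ contains $a$ in its inside, and hence contains $2a$, by \eqref{eq_stara}. So some descendant $E$ at time $a$ has $2a\in[E]$. Then $\phi^{-a}E\in\sigma_0$ and $a\in[\phi^{-a}E]$, so $\eta_a(E)\ge\beta$. If $X$ had not split by time $a$, then $[X]$ would contain both $a$ and $2a$, contrary to Lemma~\ref{lem_life}(3). Thus $\lambda^a\beta\ge\beta+1$, and $\beta>2$. This is a contradiction.
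\end{proof}

\begin{lem}\label{lem_special}
The set $J$ is neither $\{a\}$ nor $\{m/3,2m/3\}$.
\end{lem}

\begin{proof}
\emph{Suppose that $J=\{a\}$.} By Lemma~\ref{lem_wicket}(1), the only wicket curve of $0$ alive during $[-m,0)$ is $c_-$, and it splits just once. So each splitting of a wicket curve of a wicket in $W_1$ is a translate of the splitting of $c_-$.

If $[e]=\{a\}$, this applies to the splitting of $e$. Comparing the children of size $2$, we find $\phi^rd=d$ for some $r\ne0$, which is impossible. So $[d]=\{a\}$, and $d=\phi^rc$ with $r\equiv a\pmod m$. Since $\epsilon=\lambda^{-r}\ge1$, we have $r\le a-m$ and $\epsilon\ge\lambda^{m/2}$. Now \eqref{eq_eps} gives $\lambda^m\ge3+2\sqrt2>5$.

\emph{Suppose that $m=3a$ and $J=\{a,2a\}$.} Put $O=\{0,a,2a\}$. Let $T$ be the sum of the values of $\eta_a$ on the descendants of $d\in\sigma_0$ at time $a^-$. Then
$$T\le\lambda^a\epsilon<1.71\,\epsilon<3.42.$$
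In particular $T<\epsilon+2$. By \eqref{eq_stara}, one descendant $E$ has $[E]\supset O$. If $[E]\ne O$, then $\eta_a(E)\ge\xi_4>1.61$. If $[E]=O$, there are two cases. Either $[d]=O$, $E=\phi^ad$ and $\eta_a(E)=\epsilon$, or $[d]=J$, $E=\phi^ae$ and $\eta_a(E)\ge\epsilon+1$.

It follows that $d$ has at most two descendants. Also $E\ne d$, since $d\neq\phi^ad$. So there is exactly one other descendant $Y$, and $[Y]=[E]\setminus[d]$.

If $[d]=J$, then $[Y]$ contains $0$ but not $2a$. The curve $\phi^ad$, with inside $\{2a,0\}$, is alive at time $a^-$. Hence $[Y]=\{0\}$ and $[E]=O$. This gives $T\ge\epsilon+2$, a contradiction.

If $[d]=O$, then $d$ is alive during $[0,t)$ and $E$ during $[t,a)$, for some $t$. So at time $t$, each coset $O+i$ lies in the inside of an alive translate of $d$ or $E$. Such a curve has size at most $|E|$. Hence $[E]$ contains every coset which it meets. If $[Y]\subset W_1$, it follows that $|Y|\ge3$ and $|E|\ge6$, so $T\ge\xi_2+\xi_6>3.42$. Otherwise $T\ge2\epsilon$ by Lemma~\ref{lem_orbit}. Both are contradictions.
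\end{proof}

\begin{lem}\label{lem_large}
If $a>m/4$, then $J=\{a\}$ or $J=\{m/3,2m/3\}$.
\end{lem}

\begin{proof}
Suppose not. Put $\rho(j)=\dist_{0^-}(0,j)$ for $j\in\mathbb Z/m$. As $\rho(a)>0$, we may scale the weights so that $\rho(a)=1$. Let $z=5^{-1/m}$ and $x=z^a$. Note that $z<\theta^{-1}$.

Let $s\ge1$. Suppose that $s$ and $s+j$ are non-zero mod $m$ and that exactly one of them lies in $J$. In the dual tree of $\sigma_{0^-}$, the path between these two wickets passes through the vertex $Q$. So $\dist_{0^-}(s,s+j)=\rho(s)+\rho(s+j)$. By Lemma~\ref{lem_dist},
\begin{equation}\label{eq_rho}
\rho(j)\ge\dist_{(-s)^-}(0,j)=\theta^{-s}\dist_{0^-}(s,s+j)\ge z^s\bigl(\rho(s)+\rho(s+j)\bigr).
\end{equation}
Taking $s=a$, we obtain
\begin{equation}\label{eq_rho1}
\rho(j)\ge x\bigl(1+\rho(a+j)\bigr)\qquad\text{if }a+j\notin J\cup\{0\}.
\end{equation}
For $0<j<a$, take $s=a-j$ to get $\rho(j)\ge z^{a-j}(1+\rho(a-j))$. So the minimum $\nu$ of $\rho$ on this range satisfies $\nu\ge x(1+\nu)$, that is, $1+\nu\ge1/(1-x)$. Therefore
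\begin{equation}\label{eq_rho2}
\rho(j)\ge z^{a-j}/(1-x)\qquad\text{if }0<j<a.
\end{equation}
Since $J\subset[a,m-a]$ and $J\neq\{a\}$, we have $2a<m<4a$. It follows that $3a\notin J$.

\emph{Case 1: $2a\notin J$ and $3a\ne m$.} Two applications of \eqref{eq_rho1} give
$$1\ge x+x^2+x^2\rho(3a).$$
If $3a>m$, then $x>5^{-1/2}$, and \eqref{eq_rho2} applies to $j=3a-m$. Hence
$$1\ge x+x^2+\frac1{5(1-x)}>1.009.$$
If $3a<m$, then $x>5^{-1/3}$ and $0<4a-m<a$. So $\rho(3a)\ge x$ by \eqref{eq_rho1}, and $1\ge x+x^2+x^3>1.12$. Both are absurd.

\emph{Case 2: $2a\in J$ or $3a=m$.} In either event $3a\le m$, so $x\ge5^{-1/3}$. If $3a<m$, put $b=2a$. If $3a=m$, our assumption provides $b\in J$ with $a<b<2a$. In both situations
$$b\in J,\qquad b\le2a,\qquad m-a<a+b<m,\qquad 0<2a+b-m<a.$$
Apply \eqref{eq_rho} with $j=a$ and $s=b$, and then \eqref{eq_rho1} with $j=b$. This gives
$$1\ge z^b\bigl(\rho(b)+\rho(a+b)\bigr)\ge(1+x)z^b\rho(a+b).$$
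By \eqref{eq_rho1} and \eqref{eq_rho2}, $\rho(a+b)\ge x+z^{m-b}/(1-x)$. As $z^b\ge x^2$, we conclude that
$$1\ge(1+x)\Bigl(x^3+\frac1{5(1-x)}\Bigr)>1.08,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
If $n\ge n_0$ and $\lambda^n<5$, then Lemmas~\ref{lem_small}, \ref{lem_special} and \ref{lem_large} contradict each other.
\end{proof}

The constant $5$ is the value at which $\mathcal R$ may have four elements, and we do not expect it to be optimal. We have not been able to settle the following question, nor even the existence of the limit. It is closely related to \cite[Question 3.12]{HiroseKin}.

\begin{ques}\label{ques_limit}
Is $\displaystyle\lim_{g\to\infty}g\log\delta(\mathcal H(\mathbb H_g))=2\log\kappa$?
\end{ques}

\appendix
\section{Existence of periodic splitting sequences}\label{sec_app}

In this appendix we prove Proposition~\ref{prop_periodic}. No bound on $\lambda$ is assumed. We fix a complete hyperbolic metric of finite area on $S$ and realize curves by geodesics. We use standard facts on pseudo-Anosov maps and laminations, for which see \cite{CB,FLP}.

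Let $\hat S$ be the preimage of $S$ in the universal cover of $V$. Every lift of a meridian to $\hat S$ is a closed curve. It bounds a disk in that simply connected cover, so it separates $\hat S$. A \emph{wave} of a meridian $c$ is a segment of a simple geodesic, transverse to $c$, which lifts to an arc with both endpoints on one lift of $c$. We need three observations.

\begin{enumerate}
\item[(W1)] A meridian which crosses $c$ contains a wave of $c$. Indeed, a closed curve in $\hat S$ which crosses a separating curve crosses it at least twice.
\item[(W2)] If the interior of a wave of $c$ meets $c$, or meets a meridian $b$ disjoint from $c$, then it contains a shorter wave of $c$ or of $b$. This also follows from the separation property.
\item[(W3)] If the interior of a wave $w$ misses $c$, then $w$ and the two arcs of $c$ form two simple closed curves. They bound a pair of pants together with $c$, and they are null-homotopic in $V$. They are not trivial in $S$, as there are no geodesic bigons. They are not peripheral, as peripheral loops are non-trivial in $V$. So they are meridians. We say that they are obtained by \emph{surgery} along $w$.
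\end{enumerate}

Let $\mathcal D$ be the simplicial complex whose simplices are the non-empty disk systems. The next lemma is well known \cite{McCullough,Hatcher}.

\begin{lem}\label{lem_contract}
Every finite subcomplex $\mathcal K$ of $\mathcal D$ is null-homotopic in $\mathcal D$.
\end{lem}

\begin{proof}
Fix a meridian $b$. Among the vertices of $\mathcal K$ which cross $b$, choose $c$ with the shortest wave in $b$. Let $c'$ be obtained by surgery along this wave. By (W2), $c'$ is disjoint from $c$ and from all neighbors of $c$ in $\mathcal K$. So moving $c$ to $c'$ is a homotopy. It reduces the total intersection number with $b$. After finitely many steps, $\mathcal K$ has been moved into the star of $b$.
\end{proof}

Fix a meridian $c_*$. Let $\mathcal L$ be the Hausdorff limit of a subsequence $b_k$ of the meridians $\phi^kc_*$, $k\to+\infty$. It is a compact lamination containing the support of $\mu^+$, and each of its half-leaves accumulates on that whole support.

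\begin{lem}\label{lem_wave}
For each $K>0$ there is $R$ such that every meridian $c$ with $v(c)\le Kh(c)$ has a wave in $\mathcal L$ of length at most $R$.
\end{lem}

\begin{proof}
Suppose that $v(c_i)\le Kh(c_i)$ and that $c_i$ has no wave in $\mathcal L$ of length at most $i$. After passing to a subsequence, $c_i$ converges projectively, and it has a Hausdorff limit $\mathcal N$. The projective limit has positive intersection number with $\mu^+$. So every half-leaf of $\mathcal L$ crosses $\mathcal N$ transversely. By compactness there is $R$ such that every segment of length $R$ in $\mathcal L$ crosses $\mathcal N$ transversely in its interior. Hence, for all large $i$ and $k$, every segment of length $R$ in $b_k$ crosses $c_i$ in its interior.

Fix such an $i>R$. By (W1) and (W2), $b_k$ contains a wave of $c_i$ whose interior misses $c_i$. Its length is at most $R$, and is bounded below by the width of a collar of $c_i$. These waves fall into finitely many homotopy classes. So a subsequence converges to a wave of $c_i$ in $\mathcal L$ of length at most $R$, a contradiction.
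\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_periodic}]
Choose $K$ with $\lambda/K+1/\lambda<1$, and take $R$ from Lemma~\ref{lem_wave}. Call a meridian \emph{splittable} if it has a wave in $\mathcal L$ of length at most $R$. For each splittable $c$, choose a shortest such wave once and for all. Surgery along it gives children $c',c''$, which we order so that $h(c')\le h(c'')$. The wave does not cross $\mu^+$, and its $\mu^-$-measure is at most a constant $R'$. Therefore
\begin{equation}\label{eq_child}
h(c')+h(c'')\le h(c),\qquad v(c'),v(c'')\le v(c)+R'.
\end{equation}

\emph{Step 1: repeated surgery terminates.} Only finitely many curves have $h+v$ below a given bound. The product $hv$ is $\phi$-invariant, and each curve has a translate with $1\le v/h\le\lambda^2$. So $hv\ge\alpha$ on all curves, for some $\alpha>0$. Follow any line of descent from $c$. The child not followed at the $k$th step has $h\ge\alpha/(v(c)+kR')$. These numbers sum to at most $h(c)$, so the length of the line is bounded.

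Let $\Psi(c)$ be the set of non-splittable curves at the ends of these lines. Let $\psi(c)\in\Psi(c)$ be the curve reached by always following $c'$.

In a disk system $\sigma$, take a splittable curve whose chosen wave is shortest. By (W2) this wave misses the other curves, so the surgery is a splitting of $\sigma$. Repeating this, we see that $\Psi(\sigma)=\bigcup_{c\in\sigma}\Psi(c)$ is a disk system obtained from $\sigma$ by finitely many splittings. In particular, $G=\phi^{-1}\circ\psi$ is a simplicial self-map of $\mathcal D$.

\emph{Step 2: $G$ has an invariant simplex.} Put $N=h+v$. If $\psi(c)$ is reached in $k$ steps, then
$$2^{-k}h(c)\ge h(\psi c)\ge\alpha/(v(c)+kR').$$
So $k\le C\log(2+N(c))$ for a constant $C$. Since $\psi(c)$ is not splittable, $h(\psi c)<v(\psi c)/K$. Hence
$$N(Gc)=\lambda h(\psi c)+\lambda^{-1}v(\psi c)\le(\lambda/K+1/\lambda)(N(c)+kR').$$
It follows that $N(Gc)\le qN(c)+C'$ for constants $q<1$ and $C'$.

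Take $N_0>C'/(1-q)$ large, and let $\mathcal D_0$ be the finite subcomplex spanned by the meridians with $N\le N_0$. Then $G(\mathcal D_0)\subset\mathcal D_0$, and every finite subcomplex is mapped into $\mathcal D_0$ by a power of $G$. By Lemma~\ref{lem_contract}, $\mathcal D_0$ is null-homotopic in some finite subcomplex. So a power of $G|_{\mathcal D_0}$ is null-homotopic in $\mathcal D_0$. Thus $G|_{\mathcal D_0}$ is nilpotent on reduced homology, and its Lefschetz number is $1$. It has a fixed point. The simplex $\tau$ containing this point in its interior satisfies $G(\tau)=\tau$.

\emph{Step 3: we restore the other children.} The map $\Phi=\phi^{-1}\circ\Psi$ on disk systems preserves inclusions, and $\Phi(\tau)\supset G(\tau)=\tau$. So the disk systems $\Phi^k(\tau)$ increase with $k$. Their cardinalities are bounded, so they stabilize at a $\Phi$-invariant disk system. Inside it, choose a minimal non-empty subset $\sigma$ with $\Phi(\sigma)\subset\sigma$. By minimality $\Phi(\sigma)=\sigma$, and the matrix $M$ is irreducible. By Step 1, $\phi\sigma=\Psi(\sigma)$ is obtained from $\sigma$ by a finite sequence of splittings.
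\end{proof}

\end{document}
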